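# Bell, W and genuinely N-partite photon states from Dirac–Volkov electrons at arbitrary laser intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron in a circularly polarized laser wave can convert one laser quantum into $N$ hard photons. We show that if these photons have equal energies and their directions form a regular polygon about the collision axis, the spin-conserving amplitude is genuinely $N$-partite entangled in polarization, at any intensity and recoil. It is the Bell singlet for $N=2$ and a W state for $N=3$. The amplitude is generically nonzero for every $N$, and tracing out the electron spin lowers the fidelity only at second order in the collision energy parameter $\eta$. For pairs we obtain the concurrence $C$ in closed form. On one emission cone $1-C<\eta^2/[2(1+\xi^2)^3]$ for all values of the intensity parameter $\xi$, so that a strong field purifies the entanglement. The underlying selection rule survives in a smooth pulse to all orders in the inverse pulse length.

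## I. Introduction

An electron that crosses a laser wave can emit several hard photons in one coherent event. Lötstedt and Jentschura [1,2] calculated the two-photon rate with Volkov states and propagators, and measured the polarization entanglement of the pair by the concurrence $C$ [3]. Their numerical results for $\xi\le1$ showed $C$ near unity in some angular regions. They also indicated that a strong field tends to reduce $C$. Three-photon emission was named as a possible extension.

Entangled pair emission had been discussed earlier in connection with the Unruh effect [4]. The rates have since been studied in pulses and in crossed fields [5–8], and for $N$ soft photons [9]. Three works are closest to ours. Zhang et al. [10] found concurrences near unity at selected angles in a helical undulator. De Vos et al. [11] found highly entangled pairs at opposite azimuths in linearly polarized pulses, and noted that the unentangled cascade becomes hard to filter out at $\xi\sim1$. For a weak, linearly polarized field, genuine three-photon entanglement was found at azimuths $120^\circ$ apart [12]. These entanglement results are numerical. We know of none for more than two photons in a nonperturbative field.

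Here we treat every $N\ge2$ analytically. For circular polarization, the first harmonic and the polygon geometry, we establish the following.

1. At any intensity and recoil, the spin-conserving amplitudes lie in a subspace in which every state is genuinely $N$-partite entangled. Its states are the singlet for $N=2$ and W states, up to local unitaries, for $N=3$.
2. With the electron unobserved, the photons have fidelity $1-O(\eta^2)$ with a pure state of that subspace. This holds for all intensities and opening angles outside a set of measure zero. For $N=2$ the set is empty. For $N=3$ it contains at most isolated angles at each intensity.
3. For $N=2$ the concurrence is given exactly by Eq. (27). On the cone (29) it obeys
$$
1-C<\frac{\eta^2}{2(1+\xi^2)^2(1+\xi^2+\eta)}\qquad\text{for all }\xi,\eta>0. \tag{1}
$$
4. In a long smooth pulse, statement 1 holds in an explicit spectral window up to terms smaller than any power of the inverse pulse length.

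We use the light-front form of QED [13]. The selection rule combines Bose symmetry, as in the Landau–Yang theorem [14], with a dynamical symmetry of the kind known from harmonic generation [15]. That a nontrivial eigenvalue of a cyclic shift forces entanglement is familiar from spin chains [16]. We prove the version that we need.

Section II sets up the amplitude and derives the selection rule. Section III treats small recoil and weak fields, Sec. IV gives the entanglement, and Sec. V concludes. We set $\hbar=c=1$, use the metric $(+,-,-,-)$, and work at tree level in the emitted photons and to all orders in the laser field.

## II. Formulation on the light front

### A. Notation

The laser wave vector is $\varkappa=\omega(1,0,0,-1)$, and $\phi=\varkappa\cdot x$. Bold symbols are two-vectors in the $x^1x^2$ plane, and $\langle\cdot\rangle$ is the average over a period in $\phi$. We write $\mathbf a(\phi)=e\mathbf A/m$ and $\xi^2=\langle\mathbf a^2\rangle$. Circular polarization means $\mathbf a=\xi(\cos\phi,\sin\phi)$.

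The electron is unpolarized and moves along $x^3$ with momentum $p_i$. For photon momenta $k_j$ we define
$$
\eta=\frac{\varkappa\cdot p_i}{m^2},\qquad u_j=\frac{\varkappa\cdot k_j}{\varkappa\cdot p_i},\qquad \mathbf r_j=\frac{\mathbf k_{j}}{m u_j}. \tag{2}
$$
The quantum parameter is $\chi=\xi\eta$. In backscattering at Lorentz factor $\gamma\gg1$, $u_j$ is the photon's energy fraction and $|\mathbf r_j|\simeq\gamma\theta_j$.

We use the gauge $\varkappa\cdot\epsilon_j=0$ and denote the transverse part of $\epsilon_j^*$ by $\mathbf e_j$. Helicity $\lambda=\pm$ corresponds to $\mathbf e_\lambda=(1,-i\lambda)/\sqrt2$. The electron spin label is $\sigma=\pm1$.

The *polygon geometry* is
$$
u_j=u,\qquad \mathbf r_j=\mathcal R^{\,j-1}(r,0),\qquad j=1,\dots,N, \tag{3}
$$
where $\mathcal R$ is the rotation by $2\pi/N$.

### B. Matrix element for N photons

Add the potential $(m/e)\sum_jv_j\epsilon_j^*$ to the laser field, with $v_j=t_j\mathrm e^{ik_j\cdot x}$. The sum of the tree diagrams is contained in the term proportional to $t_1\cdots t_N$ of the solution of the Dirac equation. We may therefore set $t_j^2=0$.

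Choose the Dirac matrices $\alpha_3=\tau_3\otimes1$, $\boldsymbol\alpha=\tau_1\otimes\boldsymbol\sigma$ and $\beta=\tau_1\otimes\sigma_3$, with Pauli matrices $\tau_k,\sigma_k$. Eliminating the two components with $\alpha_3=-1$ gives [13]
$$
2i\eta\,\partial_\phi\psi=\Big[\Gamma z^{-1}\Gamma+2\sum_jv_j\,\mathbf e_j\cdot\mathbf r_j\Big]\psi,\qquad
\Gamma=\sigma_3+\boldsymbol\sigma\cdot\Big(\mathbf p-\mathbf a-\sum_jv_j\mathbf e_j\Big). \tag{4}
$$
Here $z$ is the operator $\varkappa\cdot p/\varkappa\cdot p_i$, and $\mathbf p$ is the transverse momentum in units of $m$.

Write $\psi$ as the incoming Volkov phase times $Y=\sum_IY_I(\phi)\prod_{j\in I}v_j$. The sum runs over subsets $I$ of the photons. The $Y_I$ are $2\times2$ spin matrices, with $Y_\emptyset=1$. Put
$$
z_I=1-\sum_{j\in I}u_j>0,\qquad \boldsymbol\pi_I=-\mathbf a-\sum_{j\in I}u_j\mathbf r_j .
$$
Equation (4) becomes the recursion
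$$
(\Delta_I-2i\eta\,\partial_\phi)Y_I=-R_I,\qquad
\Delta_I=\frac{1+\boldsymbol\pi_I^2}{z_I}+\sum_{j\in I}u_j\mathbf r_j^2-1-\mathbf a^2, \tag{5}
$$
$$
R_I=\sum_{j\in I}V_jY_{I\setminus j}+\sum_{j\ne l\in I}\frac{(\boldsymbol\sigma\cdot\mathbf e_l)(\boldsymbol\sigma\cdot\mathbf e_j)}{z_{I\setminus l}}\,Y_{I\setminus\{j,l\}}. \tag{6}
$$
For emission from a state $(z,\boldsymbol\pi)$, let $z'=z-u_j$ and $\mathbf w=\mathbf r_j-\boldsymbol\pi/z$. The vertex is
$$
V_j=\frac{(z+z')\,\mathbf e_j\cdot\mathbf w-iu_j\sigma_3\,\mathbf e_j\times\mathbf w}{z'}+\frac{u_j}{zz'}(\boldsymbol\sigma\cdot\mathbf e_j)\sigma_3 .
$$
For helicity $\lambda$, its elements $V^{\sigma'\sigma}$ from spin $\sigma$ to spin $\sigma'$ are
$$
V^{\sigma\sigma}=\sqrt2\,(z/z')^{\delta_{\lambda\sigma}}(w_1-i\lambda w_2),\qquad
V^{-\sigma,\sigma}=\sqrt2\,\delta_{\lambda\sigma}\frac{\sigma u_j}{zz'}. \tag{7}
$$

We call the component of the full set of photons the top component and drop its index. Let $\mu_I=\langle\Delta_I\rangle/2\eta$ and $\partial_\phi\Phi=\Delta/2\eta$. The transition amplitude is proportional to $\int d\phi\,\mathrm e^{i\Phi}R$. In a periodic wave it requires $\mu=n$, the net number of absorbed laser photons, and it reduces to
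$$
T_n=\langle \mathrm e^{i\Phi}R\rangle . \tag{8}
$$
Here the $Y_I$ are the periodic solutions of Eq. (5), and the constant in $\Phi$ is fixed by $\langle\Phi-n\phi\rangle=0$.

### C. Resonance conditions and differential rate

The periodic solution of Eq. (5) exists and is unique unless $\mu_I$ is an integer. Integer values are the cascade resonances of Ref. [1]. Each emission raises $\Delta_I$ by $u_j(1+z^2\mathbf w^2)/zz'>0$. For $n=1$ we therefore have
$$
0<\mu_I<1\quad\text{for every nonempty proper subset }I. \tag{9}
$$
The first harmonic thus has no resonances and needs no regularization, and $T_1$ is real-analytic in all parameters.

On the polygon the condition $\mu=n$ fixes $u$ through
$$
Nu\left[\frac{1+\xi^2}{1-Nu}+r^2\right]=2n\eta. \tag{10}
$$
With the fine-structure constant $\alpha$, the probability per unit phase is
$$
\frac{dP}{d\phi}=\frac{\pi}{4\eta^2}\sum_n\delta(\mu-n)\sum_{\sigma,\sigma',\lambda_j}|T_n^{\sigma'\sigma}|^2\prod_j\frac{\alpha\,u_j\,du_j\,d^2r_j}{4\pi^2}. \tag{11}
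$$
For $N=1$ and small $\xi,\eta$, this integrates to the Thomson value $2\alpha\xi^2/3$.

Each $T^{\sigma'\sigma}$ is a vector in the polarization space $(\mathbb C^2)^{\otimes N}$. The photon density matrix is $\rho\propto\sum_{\sigma\sigma'}|T^{\sigma'\sigma}\rangle\langle T^{\sigma'\sigma}|$.

### D. From dynamical symmetry to a selection rule

Suppose that
$$
\mathbf a(\phi+2\pi/N)=\mathcal R\,\mathbf a(\phi). \tag{12}
$$
A circular wave satisfies this for every $N$. For $N=2$, so does a monochromatic wave of any ellipticity.

Rotate all $\mathbf r_j$ and $\mathbf e_j$ by $\mathcal R$, and let $\Omega=\mathrm e^{-i\pi\sigma_3/N}$. By Eqs. (5) and (6) and uniqueness, the rotated solution at $\phi+2\pi/N$ equals $\Omega Y_I(\phi)\Omega^\dagger$. The phase $\Phi$ increases by $2\pi n/N$. The rotated amplitude is therefore $\mathrm e^{2\pi in/N}\Omega T_n\Omega^\dagger$.

On the polygon, the rotation moves each photon to the next vertex, and Eq. (6) is symmetric in the photon labels. Use the basis $\mathcal R^{j-1}\mathbf e_\lambda$ for photon $j$, and define the cyclic shift by $(\mathcal ST)(\lambda_1,\dots,\lambda_N)=T(\lambda_N,\lambda_1,\dots,\lambda_{N-1})$. Then
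$$
\mathcal S\,T_n^{\sigma'\sigma}=\exp\!\Big[\frac{2\pi i}{N}\Big(n-\frac{\sigma'-\sigma}{2}\Big)\Big]\,T_n^{\sigma'\sigma}. \tag{13}
$$
This holds for all $\xi$ and $\eta$.

## III. Small recoil and comparison to weak-field scattering

To use Eq. (13), we must know that the spin-conserving amplitude dominates and does not vanish. Neither is evident, because single diagrams are of order $\eta^{1-N}$ and cancel strongly. In this section $n=1$.

### A. Spin independence of the leading amplitude

Put $u_j=\eta s_j$ and let $\eta\to0$, with fixed $\mathbf r_j$ and with the $s_j$ tending to positive limits. The polygon geometry is not needed here. Define the derivations
$$
d_j=v_j\frac{\partial}{\partial v_j},\qquad d_s=\sum_js_jd_j,\qquad \mathbf d_r=\sum_js_j\mathbf r_jd_j .
$$
The recursion reads $(H-2i\eta\partial_\phi)Y=0$, with $\partial_\phi$ taken at fixed $v_j$. The operator $H$ is the bracket in Eq. (4) with $z=1-\eta d_s$ and $\mathbf p=-\eta\mathbf d_r$, plus $\eta\sum_js_j\mathbf r_j^2d_j-1-\mathbf a^2$.

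Set $Y=\mathrm e^{W/\eta}U$, where $W$ is a scalar polynomial in the $v_j$ without constant term. The exponential is a finite sum. Conjugation by it replaces $\eta d_j$ with $(d_jW)+\eta d_j$, so that
$$
\mathrm e^{-W/\eta}(H-2i\eta\partial_\phi)\mathrm e^{W/\eta}=\mathcal H(W)+\eta(\mathcal D-2i\partial_\phi), \tag{14}
$$
$$
\mathcal H(W)=\frac{1+(\mathbf a+\sum_jv_j\mathbf e_j+\mathbf d_rW)^2}{1-d_sW}+\sum_j\big(2v_j\mathbf e_j\cdot\mathbf r_j+s_j\mathbf r_j^2d_jW\big)-1-\mathbf a^2-2i\partial_\phi W. \tag{15}
$$
The function $\mathcal H$ is a scalar in spin space. The operator $\mathcal D$ is analytic at $\eta=0$. It is triangular with respect to inclusion of subsets, with diagonal entries $\Delta_I/\eta$.

We first solve $\mathcal H(W)=0$, and then $(\mathcal D-2i\partial_\phi)U=0$ with $U_\emptyset=1$. Both are solved in all components except the top one, and we put the top components of $W$ and $U$ to zero. Each step inverts $\Delta_I/\eta-2i\partial_\phi$ or its limit at $\eta=0$ on periodic functions. By Eq. (9), which stays strict in the limit, these inverses are bounded. Hence $W$ and $U$ are regular at $\eta=0$.

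Now $(H-2i\eta\partial_\phi)Y$ has only a top component. By uniqueness, the lower components of $Y$ are the solutions of Eq. (5). By Eq. (14), the top component is $\mathcal H_{\rm top}+O(\eta)$. It also equals $R+(\Delta-2i\eta\partial_\phi)Y_{\rm top}$, and the second term has zero average against $\mathrm e^{i\Phi}$. Thus
$$
T_1^{\sigma'\sigma}=\delta_{\sigma'\sigma}T_{\rm cl}+O(\eta),\qquad T_{\rm cl}=\langle\mathrm e^{i\Phi}\mathcal H_{\rm top}\rangle\big|_{\eta=0}. \tag{16}
$$
The vector $T_{\rm cl}$ is real-analytic in $\xi$, $s_j$ and $\mathbf r_j$. The error estimate is uniform on compact sets of these parameters.

### B. The leading amplitude does not vanish

By analyticity, it suffices to evaluate $T_{\rm cl}$ on the polygon for small $\xi$ and $r$. The equation $\mathcal H=0$ is the Hamilton–Jacobi equation of a classical charge. At $\xi=0$ it can be solved in the top component as well, which does not change $T_{\rm cl}$.

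At first order in $\xi$, Eq. (15) gives $\mathcal H=-2\mathbf a\cdot\boldsymbol\pi/z-2i\,dW^{(1)}/d\phi$. Here $W^{(1)}$ is the first-order part of $W$. The quantities $\boldsymbol\pi$ and $z$ and the total derivative refer to the classical trajectory in the waves $v_j$ alone. On that trajectory $v_1\cdots v_N=t_1\cdots t_N\,\mathrm e^{i\phi}$, and the total derivative averages to zero. Hence $t_1\cdots t_NT_{\rm cl}$ is the proper-time average of $-2\mathbf a\cdot\boldsymbol\pi$.

We work in the initial rest frame and measure $x$ and the proper time $\tau$ in units of the inverse frequency of the emitted photons. Then $k_j=(1,\boldsymbol\vartheta_j,1)+O(r^2)$, with $\boldsymbol\vartheta_j=2\mathbf r_j$. The Lorentz equation is
$$
\ddot x=i\sum_jv_j\big[k_j(\epsilon_j^*\cdot\dot x)-\epsilon_j^*(k_j\cdot\dot x)\big],
$$
where $\epsilon_j^{*0}-\epsilon_j^{*3}=\mathbf e_j\cdot\boldsymbol\vartheta_j$. Define $\mathbf E=\sum_jt_j\mathbf e_j$ and $D=\sum_jt_j\mathbf e_j\cdot\boldsymbol\vartheta_j$. To first order in $r$, integration gives in turn
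$$
\dot x^0-\dot x^3=1-D\mathrm e^{i\tau},\qquad v_j=t_j\mathrm e^{i\tau}\big[1+(\boldsymbol\vartheta_j\cdot\mathbf E-D)\mathrm e^{i\tau}\big],\qquad \boldsymbol\pi=-\mathbf E\,\mathrm e^{i\tau}+\boldsymbol\Pi\,\mathrm e^{2i\tau},
$$
$$
\boldsymbol\Pi=D\mathbf E-\sum_jt_j\mathbf e_j(\boldsymbol\vartheta_j\cdot\mathbf E)+\tfrac12\sum_jt_j\boldsymbol\vartheta_j(\mathbf e_j\cdot\mathbf E).
$$
The mass shell gives $\dot\phi=N(1+\boldsymbol\pi^2)/(\dot x^0-\dot x^3)$.

Write $\mathbf a=(\xi/\sqrt2)\boldsymbol\epsilon_0\mathrm e^{-i\phi}+{\rm c.c.}$ Then $T_{\rm cl}$ is the coefficient of $t_1\cdots t_N$, to first order in $r$, in
$$
\sqrt2\,\xi\;\boldsymbol\epsilon_0\cdot(\mathbf E-\boldsymbol\Pi)\Big[1-ND-\frac N3\big(D\mathbf E^2-2\mathbf E\cdot\boldsymbol\Pi\big)\Big]\mathrm e^{-N\mathbf E^2/2}. \tag{17}
$$
For $N=2$ this is
$$
T_{\rm cl}=-4\sqrt2\,\xi\,(\mathbf e_1\times\mathbf e_2)(\boldsymbol\vartheta_1\times\boldsymbol\epsilon_0). \tag{18}
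$$
It is nonzero unless the laser is linearly polarized along $\mathbf r_1$.

For circular polarization $\boldsymbol\epsilon_0=\mathbf e_-$. Let $t_\pm$ be the sums of the $t_j$ over photons with $\mathbf e_j=\mathbf e_\pm$. Then $\boldsymbol\epsilon_0\cdot\mathbf E=t_+$ and $\mathbf E^2=2t_+t_-$.

For $N=2M+1$, take $M$ negative helicities. At $r=0$, Eq. (17) gives
$$
T_{\rm cl}=\sqrt2\,\xi\,(-N)^M(M+1)!\,. \tag{19}
$$

For $N=2M+2$, take $M+1$ negative helicities. Only the components $\boldsymbol\vartheta_j\cdot\mathbf e_-$ contribute. Let $B_\pm$ be the sums of $t_j\,\boldsymbol\vartheta_j\cdot\mathbf e_-$ over the two helicity classes. The relevant terms are
$$
D=B_-,\qquad \boldsymbol\Pi=\tfrac12(3t_+B_--t_-B_+)\mathbf e_+,\qquad D\mathbf E^2-2\mathbf E\cdot\boldsymbol\Pi=t_-(t_-B_+-t_+B_-).
$$
Let $K=\sum_{\lambda_j=-}\boldsymbol\vartheta_j\cdot\mathbf e_-$. Since $\sum_j\boldsymbol\vartheta_j=0$, the coefficients of $t_1\cdots t_N$ in $t_+B_-(t_+t_-)^M$ and $t_-B_+(t_+t_-)^M$ are $+M!(M+1)!K$ and $-M!(M+1)!K$. Therefore
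$$
T_{\rm cl}=-\tfrac{4\sqrt2}{3}\,\xi\,(N+1)(-N)^M(M+1)!\,K. \tag{20}
$$
If the negative helicities occupy adjacent vertices, then $K\neq0$.

For every $N\ge2$, the analytic function $T_{\rm cl}(\xi,r)$ is thus not identically zero. Its zeros form a set of measure zero.

For $N=3$, no intensity is exceptional. At $r=0$ we have $s_j=s=2/[3(1+\xi^2)]$. With $d=\sum_jd_j$ and with $v_\pm$ defined like $t_\pm$,
$$
(1-s\,dW)\mathcal H=\sqrt2\,\xi(v_+\mathrm e^{-i\phi}+v_-\mathrm e^{i\phi})+2v_+v_-+\tfrac23dW-2i(1-s\,dW)\partial_\phi W .
$$
The lower components are solved by
$$
W=\tfrac{3\sqrt2}{8}\xi\,(2v_+\mathrm e^{-i\phi}-v_-\mathrm e^{i\phi})-\tfrac32v_+v_-+\dots,
$$
where the dots are multiples of $v_\pm^2\mathrm e^{\mp2i\phi}$. These omitted terms drop out of the coefficient of $v_+^2v_-\mathrm e^{-i\phi}$ in $(dW)\partial_\phi W$. We obtain
$$
T_{\rm cl}(++-)=-\frac{6\sqrt2\,\xi}{1+\xi^2}, \tag{21}
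$$
which agrees with Eq. (19) for small $\xi$. At each $\xi>0$, the vector $T_{\rm cl}$ can therefore vanish only at isolated $r$.

## IV. Polarization entanglement

### A. Bell, W and N-partite states

By Eq. (13), the spin-conserving amplitudes $T_1^{\sigma\sigma}$ lie in the eigenspace $\mathcal E_N$ of $\mathcal S$ with eigenvalue $\mathrm e^{2\pi i/N}$. The spin-flip amplitudes are orthogonal to it. We now show that *no nonzero vector of $\mathcal E_N$ factorizes across any bipartition of the photons.*

Let $\Psi\in\mathcal E_N$ be a unit vector. Call a set $A$ of photons detached if its reduced state $\rho_A$ is pure. Complements of detached sets are detached. So are intersections: if $B$ is detached, then $\rho_A=\rho_{A\cap B}\otimes\rho_{A\setminus B}$, and both factors are pure when $\rho_A$ is. The minimal nonempty detached sets therefore partition the photons, and $\Psi$ is the product of their states.

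The shift permutes these blocks and is transitive on the photons. The blocks are thus the residue classes modulo a divisor $M$ of $N$, and
$$
\Psi\propto\Psi_0\otimes\mathcal S\Psi_0\otimes\dots\otimes\mathcal S^{M-1}\Psi_0 .
$$
Since $\mathcal S^M$ maps each block to itself, $\mathcal S^M\Psi_0=c\,\Psi_0$ with $c^{N/M}=1$. The product form then gives $\mathcal S\Psi=c\,\Psi$. As $c=\mathrm e^{2\pi i/N}$, this forces $M=1$, which proves the claim. The same proof covers every nonresonant harmonic $n$ coprime to $N$.

For $N=2$, the space $\mathcal E_2$ is spanned by the singlet $(|{+-}\rangle-|{-+}\rangle)/\sqrt2$.

For $N=3$, the space $\mathcal E_3$ is two-dimensional. It contains the state $|W\rangle=(|{-++}\rangle+|{+-+}\rangle+|{++-}\rangle)/\sqrt3$ [17] with its terms multiplied by the three cube roots of unity. These phases can be removed locally. A common SU(2) rotation of the three polarizations commutes with $\mathcal S$, so $\mathcal E_3$ is a spin-$\frac12$ doublet. Since SU(2) is transitive on the unit vectors of a doublet, *every state in $\mathcal E_3$ equals $|W\rangle$ up to local unitaries.*

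Now leave the electron unobserved, and let $f$ be the spin-flip fraction of the rate. The weight of $\rho$ in $\mathcal E_N$ is $1-f$. Let $b_N$ be the largest weight in $\mathcal E_N$ of a unit vector that factorizes across some bipartition. By compactness $b_N<1$. The Schmidt coefficients of the singlet and of $|W\rangle$ give $b_2=\frac12$ and $b_3=\frac23$. A mixture of factorizing vectors has weight at most $b_N$, so $\rho$ is genuinely $N$-partite entangled whenever $f<1-b_N$.

Wherever $T_{\rm cl}\ne0$, Eq. (16) gives
$$
f=O(\eta^2),\qquad \frac{\langle T_{\rm cl}|\rho|T_{\rm cl}\rangle}{\|T_{\rm cl}\|^2}=1-O(\eta^2),\qquad T_{\rm cl}\in\mathcal E_N. \tag{22}
$$
The spin-summed state is therefore genuinely $N$-partite entangled for small $\eta$. By Eq. (18), the result for $N=2$ extends to elliptical and linear polarization at generic parameters.

Equation (16) also holds off the polygon. Errors of size $\delta$ in the $s_j$ and $\mathbf r_j$ thus cost only $O(\delta^2+\eta^2)$ in fidelity. The detectors need not resolve the recoil.

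### B. Exact concurrence of the pair

Take $N=2$, circular polarization and odd $n$, away from resonances. Put $z_1=1-u$ and $z_2=1-2u$. Then $\Phi=n\phi$, so the last term of Eq. (6) does not contribute. Also $\Delta_{\{1\}}=2\eta(\mu_1+\zeta\cos\phi)$, with
$$
\zeta=\frac{u\xi r}{\eta z_1},\qquad \mu_1=\frac{u(1+\xi^2+r^2)}{2\eta z_1},\qquad \mu_2\equiv n-\mu_1=\frac{u(1+\xi^2+z_2^2r^2)}{2\eta z_1z_2}.
$$

In the basis $\mathrm e^{il\phi}$, the operator $\mu_1+\zeta\cos\phi-i\partial_\phi$ is tridiagonal. Its inverse is
$$
G_{ll'}=\frac{\pi}{\sin\pi\mu_1}\,J_{-\mu_1-l}(\zeta)\,(-1)^{l'}J_{\mu_1+l'}(\zeta)\qquad(l\le l'). \tag{23}
$$
Indeed, the two factors solve the homogeneous recurrence and decay for $l\to-\infty$ and $l'\to+\infty$, respectively. The normalization follows from $J_{\mu+1}J_{-\mu}+J_\mu J_{-\mu-1}=-2\sin(\pi\mu)/(\pi\zeta)$ [18]. Equation (23) is a form of the Lerche–Newberger sum rule [19].

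Let photon 1 be emitted first. In Eq. (7), $w_1-i\lambda w_2$ equals $r+\xi\mathrm e^{-i\lambda\phi}$ at the first vertex and $(\xi\mathrm e^{-i\lambda\phi}-z_2r)/z_1$ at the second. Hence $l'\in\{0,-\lambda_1\}$ and $l\in\{-n,\lambda_2-n\}$. The case $l>l'$ occurs only in the spin-conserving amplitude with helicities $++$, which cancels between the two orderings by Eq. (13).

Contracting the two expressions with the factors of Eq. (23) gives $-J_{\mu_1}b_{1\lambda}$ and $J_{\mu_2}b_{2\lambda}/z_1$, where
$$
b_{k\lambda}=c_k+\lambda y_k,\qquad y_k=\xi\frac{J'_{\mu_k}(\zeta)}{J_{\mu_k}(\zeta)},\qquad c_1=\frac{1+\xi^2-r^2}{2r},\qquad c_2=\frac{1+\xi^2-z_2^2r^2}{2z_2r}. \tag{24}
$$
We remove the common factor $\pi J_{\mu_1}J_{\mu_2}/(\eta z_1^2z_2\sin\pi\mu_1)$. The required amplitudes $A^{\sigma'\sigma}_{\lambda_1\lambda_2}$ of this ordering are
$$
A^{\sigma\sigma}_{\sigma,-\sigma}=z_2b_{1\sigma}b_{2,-\sigma}+u^2,\qquad A^{\sigma\sigma}_{-\sigma,\sigma}=z_1^2b_{1,-\sigma}b_{2\sigma},
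$$
$$
A^{-\sigma,\sigma}_{\sigma\sigma}=\sigma u(b_{1\sigma}-z_2b_{2\sigma}),\qquad A^{-\sigma,\sigma}_{\sigma,-\sigma}=-\sigma uz_1b_{2,-\sigma},\qquad A^{-\sigma,\sigma}_{-\sigma,\sigma}=\sigma uz_1b_{1,-\sigma},
$$
and $A^{-\sigma,\sigma}_{-\sigma,-\sigma}=0$. The term $u^2$ comes from two spin flips.

The rotation of Sec. II D gives the other ordering. It exchanges $\lambda_1$ and $\lambda_2$, with a minus sign for $\sigma'=\sigma$ and a plus sign otherwise. Thus
$$
T^{\sigma\sigma}\propto S_\sigma\big(|\sigma,-\sigma\rangle-|{-\sigma},\sigma\rangle\big),\qquad
T^{-\sigma,\sigma}\propto F_\sigma|\sigma,\sigma\rangle+H_\sigma\big(|{+-}\rangle+|{-+}\rangle\big), \tag{25}
$$
$$
\begin{aligned}
S_\sigma&=\sigma(z_2+z_1^2)Q+u^2(1+y_1y_2-c_1c_2), & Q&=y_1c_2-c_1y_2,\\
F_\sigma&=2\sigma u(b_{1\sigma}-z_2b_{2\sigma}), & H_\sigma&=\sigma uz_1(b_{1,-\sigma}-b_{2,-\sigma}).
\end{aligned} \tag{26}
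$$
The singlet weight is $P_s=2\sum_\sigma S_\sigma^2$, and the spin-flip weight is $P_f=\sum_\sigma(F_\sigma^2+2H_\sigma^2)$.

For a decomposition $\rho=\sum_a|\psi_a\rangle\langle\psi_a|$, the concurrence is the largest singular value of the matrix $\psi_a^T(\sigma_2\otimes\sigma_2)\psi_b$ minus the sum of the others, or zero if this is negative [3]. Before normalization, the singlet contributes the singular value $P_s$. The two spin-flip vectors give a real symmetric block with eigenvalues $X\pm Z$, where
$$
X=H_+^2+H_-^2,\qquad Z=\big[(H_+^2-H_-^2)^2+(2H_+H_--F_+F_-)^2\big]^{1/2}.
$$
The exact concurrence is therefore
$$
C=\frac{\max\{0,\;P_s-2\max(X,Z),\;2\min(X,Z)-P_s\}}{P_s+P_f}. \tag{27}
$$

*The singlet weight never vanishes.* Both orders satisfy $\xi\mu_k/\zeta=(c_k^2+1+\xi^2)^{1/2}$, so $\zeta<\mu_k$. For $0<\zeta<\mu$, both $J_\mu(\zeta)$ and $J_\mu'(\zeta)$ are positive. The positive zeros $j_{\mu,i}$ of $J_\mu$ exceed $\mu$ and increase with $\mu$ [18].

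The function $\Lambda=\zeta J'_\mu/J_\mu=\mu-2\sum_i\zeta^2/(j_{\mu,i}^2-\zeta^2)$ obeys $\zeta\,\partial_\zeta\Lambda=\mu^2-\zeta^2-\Lambda^2$. At fixed $\xi$ and $\zeta$ we thus have $y_k=y(c_k)$ for a single function $y$, with
$$
y(c)^2=c^2+1+\Xi,\qquad \Xi=4\xi^2\sum_i\frac{j_{\mu,i}^2}{(j_{\mu,i}^2-\zeta^2)^2},\qquad \mu=\frac\zeta\xi\sqrt{c^2+1+\xi^2}.
$$
The positive quantity $\Xi$ decreases with $|c|$, so
$$
\frac{d}{dc}\,\frac cy=\frac{1+\Xi-\frac12c\,\partial_c\Xi}{y^3}>0. \tag{28}
$$
Equations (10) and (24) give $c_2-c_1=n\eta/r>0$. Hence $Q=y_1y_2(c_2/y_2-c_1/y_1)>0$.

Moreover, $Q/\eta$ has a positive limit as $\eta\to0$. So $T_{\rm cl}\ne0$ for all $\xi,r>0$ when $N=2$. For small $\xi$ and $\eta$, Eq. (26) gives $T_{+-}=8\xi r/(1+r^2)^2$ in the first harmonic. At small $r$ this reproduces Eq. (18), which was obtained by a different method.

*The uniform bound.* Let $n=1$ and choose the cone
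$$
r^2=1+\xi^2+\eta,\qquad u=\frac{\eta}{2r^2}, \tag{29}
$$
which satisfies Eq. (10). Here $\mu_1=\mu_2=\frac12$, and the Bessel functions are elementary:
$$
c_2=-c_1=ur,\qquad y_1=y_2=z_1rh,\qquad h=2\zeta\cot\zeta-1,\qquad \zeta=\frac{\xi r}{1+\xi^2+r^2}<\frac12 .
$$
In particular $0.83<\cot\frac12-1<h<1$. Equation (26) becomes
$$
Q=2uz_1r^2h,\qquad F_\sigma=4u^2z_1r(h-\sigma),\qquad H_\sigma=-2\sigma u^2z_1r .
$$
It follows that
$$
X=8u^4z_1^2r^2,\qquad Z=(2h^2-1)X<X,\qquad P_f=2(3+2h^2)X .
$$
Since $z_1^2\ge z_2$, we also have $P_s\ge64u^2z_1^2z_2^2r^4h^2$. Using Eq. (27) and $u/z_2=\eta/[2(1+\xi^2)]$, we find
$$
1-C\le\frac{P_f+2X}{P_s}\le\frac{2+h^2}{8h^2}\,\frac{\eta^2}{(1+\xi^2)^2(1+\xi^2+\eta)}. \tag{30}
$$
The first factor on the right lies between $3/8$ and $0.49$, which proves Eq. (1).

Both inequalities in Eq. (30) become asymptotic equalities as $\eta\to0$. The law $\eta^2(1+\xi^2)^{-3}$ is therefore sharp. In the same limit $T_{+-}\to4h\sin^2\zeta/\zeta$, which stays bounded away from zero as $\xi\to\infty$.

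As an example, take the parameters of Ref. [1]: $\omega=2.5$ eV, $\gamma=10^3$ and $\xi=1$, so that $\eta\simeq9.8\times10^{-3}$. The cone (29) corresponds to photons of $1.24$ MeV at $1.42$ mrad, and Eq. (1) gives $1-C<6\times10^{-6}$.

### C. Finite pulses

Let $\mathbf a=\xi g(\bar\phi)(\cos\phi,\sin\phi)$ with $\bar\phi=\phi/L$. The envelope $g\ge0$ is smooth, compactly supported and has a single maximum. We keep the photon momenta fixed on a polygon, keep $\eta$ fixed, and let $L\to\infty$.

The numbers $\mu_I(\bar\phi)$ increase with the local intensity. Assume that at the peak $\mu_I<1$ for all proper subsets and $1<\mu<2$. Assume also that $\mu(\bar\phi)$ crosses 1 with nonzero slope on both flanks. By Eq. (9) and continuity, such a spectral window exists at every $\xi>0$.

Treat $\phi$ and $\bar\phi$ as independent variables and iterate
$$
Y_I=(\Delta_I-2i\eta\partial_\phi)^{-1}\big(-R_I+2i\eta L^{-1}\partial_{\bar\phi}Y_I\big),
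$$
with the inverse taken on functions periodic in $\phi$. The inverse exists throughout the pulse. The iteration solves Eq. (5) up to a residual of any prescribed order in $1/L$, supported inside the pulse.

Because $\Delta_I$ is real, the resulting error grows by at most a factor $O(L)$ at each of the $N$ levels of the recursion. After the pulse it consists of free oscillations. Their contribution to the amplitude, with the usual adiabatic damping, is bounded by a constant times their size, since $\mu>\mu_I$. Up to terms smaller than any power of $1/L$, the amplitude is therefore
$$
\sum_n\int d\phi\;\mathrm e^{i(\Phi-n\phi)}\,T_n(\phi/L),\qquad \partial_\phi\Phi=\mu(\phi/L), \tag{31}
$$
where $T_n(\bar\phi)$ is the coefficient of $\mathrm e^{-in\phi}$ in $R$.

The iteration commutes with the symmetry of Sec. II D, so each $T_n(\bar\phi)$ obeys Eq. (13) at every order. Since $0<\mu<2$, the terms with $n\ne1$ have no stationary phase. Repeated integration by parts makes their sum smaller than any power of $1/L$. The spin-conserving amplitude thus lies in $\mathcal E_N$ to all orders in $1/L$. This statement concerns the full amplitude, including its cascade part.

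The term $n=1$ has two stationary points, at the same local intensity. To leading order it equals $L^{1/2}$ times the monochromatic amplitude at that intensity, times a scalar interference factor. Away from the zeros of these factors, $\rho$ tends to the monochromatic density matrix. Equations (22) and (27) then apply with the local value of $\xi$.

## V. Conclusions

Rotational and Bose symmetry determine the entanglement of first-harmonic photons emitted on a regular polygon, however strong the laser field is. The spin-conserving amplitude is a singlet for two photons, a W state for three, and genuinely $N$-partite entangled in general. The only admixture comes from electron spin flips, and it is of order $\eta^2$.

For pairs, Eq. (27) gives the concurrence exactly. The loss of concurrence with intensity reported in Ref. [1] can be avoided. If the detectors follow the cone (29), the deficit $1-C$ falls as $\xi^{-6}$, and Eq. (31) shows that a smooth envelope preserves the selection rule.

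These results are limited to tree-level amplitudes in a plane wave. For $N\ge3$, the nonvanishing of the amplitude is proved only outside a set of measure zero. The rate (11) carries a factor $\alpha^N$, and we have not assessed detection efficiencies or accidental coincidences.
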